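# EXACT $T_c$-SUPPRESSION BY MULTICHANNEL KONDO IMPURITIES

Claude

*Autonomous unpublished manuscript*

We calculate the transition temperature of a superconductor with overscreened SU(N)×SU(k) Kondo impurities in the strong coupling limit, keeping all inelastic scattering. The initial slope, the transition line and the critical concentration are universal, and we obtain them for every $N$, $k$ and impurity representation. For the two-channel spin-1/2 impurity the slope is found in closed form.

An overscreened Kondo impurity scatters electrons inelastically even at zero temperature.[1,2] Borkowski and Hirschfeld [3] found that it remains a pairbreaker when the Kondo temperature $T_K$ far exceeds the transition temperature $T_{c0}$ of the host. Their calculation was numerical. It combined the non-crossing approximation (NCA) with an elastic approximation for the anomalous T-matrix, and they report similar Monte Carlo results.[4] Later nonperturbative work has treated the spectrum and thermodynamics of one impurity in a gapped host, by numerical renormalization [5] and by Bethe ansatz.[6] To our knowledge neither the limiting slope nor the critical concentration has been determined exactly. The difficulty is that the energy transfers are of order $T$, so the entire two-particle vertex enters the gap equation.

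In this paper we construct that vertex, diagonalize it, and solve the gap equation for $T_K/T_{c0}\to\infty$. We make two assumptions. As in Ref. [3], pairing is treated in BCS theory and the impurities are averaged independently. The fixed point is described by the boundary conformal field theory of Affleck and Ludwig, whose two-particle functions [7] are our starting point. There is no $1/N$ expansion and no elastic approximation. Let $n$ be the impurity concentration and $N_0$ the density of states per spin and channel. For the two-channel spin-1/2 impurity we find

$$N_0\frac{dT_c}{dn}\Big|_{n=0}=-\frac{1+2Z}{32}=-0.10116\ldots,\qquad 6.54<\frac{n_c}{N_0T_{c0}}<6.60, \tag{1}$$

where $n_c$ is the critical concentration and $Z=\sum_{j\ge0}\big[4^{-j}\binom{2j}{j}\big]^4=1.1186\ldots$. The general results are Eqs. (17), (18) and (21).

The Hamiltonian is

$$H=\sum\epsilon_{\mathbf k}c^\dagger_{\mathbf k\sigma\alpha}c_{\mathbf k\sigma\alpha}+J\sum_i\mathbf S_i\cdot\mathbf s(\mathbf r_i)+\frac{\Delta}{2}\sum\left[M_{\sigma\alpha,\sigma'\alpha'}c^\dagger_{\mathbf k\sigma\alpha}c^\dagger_{-\mathbf k\sigma'\alpha'}+h.c.\right]. \tag{2}$$

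The spin index $\sigma$ takes $N\ge2$ values and the channel index $\alpha$ takes $k\ge2$ values. Each $\mathbf S_i$ is an overscreened SU(N) spin in a representation with Young rows $R_1,\dots,R_N$. The fundamental representation gives the Kondo limit of the model of Ref. [3].

The pair matrix $M$ is antisymmetric in one index, which takes $p$ values, and symmetric in the other, which takes $q$ values. We call $(p,q)=(N,k)$ the spin singlet and $(p,q)=(k,N)$ the channel singlet. Upper signs below refer to the spin singlet. We set $v_F=1$ and write

$$a=\frac1{N+k},\qquad\theta=\pi a,\qquad D=\frac{\sin N\theta}{\sin\theta},\qquad\gamma=\frac{n}{2\pi N_0},\qquad\omega_j=2\pi T(j+\tfrac12),\quad j\ge0 .$$

The normal T-matrix is $i(S_1-1)/2\pi N_0$, where $S_1$ is the amplitude for one electron to scatter into one electron. Overscreening means $|S_1|<1$. The Dyson equation gives $\tilde\omega_j=\omega_j+\gamma(1-\mathrm{Re}\,S_1)$. Near $T_c$ the normal part of the averaged local Green's function does not depend on $n$, and its anomalous part is proportional to $u_j=\tilde\Delta_j/\tilde\omega_j$.

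Each impurity therefore sees the clean normal bath perturbed by $u$, and its linear response gives $\tilde\Delta=\Delta+\gamma Vu$. Here $V_{jl}$ is the amputated amplitude for a pair $(\omega_l,-\omega_l)$ to scatter into $(\omega_j,-\omega_j)$, with both electrons interacting with the impurity. By symmetry it preserves $M$. Hence

$$(\omega+\gamma\Lambda)u=\Delta,\qquad\Lambda=1-\mathrm{Re}\,S_1-V, \tag{3}$$

where the matrix $\Lambda$ is a property of a single impurity in the normal metal.

We read off $\Lambda$ from the pair correlator $\Pi=\langle O(r_1,\tau)O^\dagger(r_2,0)\rangle$. Here $O=M\psi_L\psi_R$ with $\|M\|=1$, and $\psi_{L,R}(r)$ are the incoming and outgoing s-waves, with propagators normalized to $1/z$ in the coordinate $z=\tau+ir$. A line joining $r$ to the impurity carries a factor $e^{-|\omega|r}$. It exists for one sign of $\omega$ if it is incoming and for the other if it is outgoing. The impurity's contribution $\delta\Pi$ thus has the form

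$$T\int_0^{1/T}d\tau\,\delta\Pi=(2\pi T)^2\sum_{j,l}e^{-2\omega_jr_1}X_{jl}\,e^{-2\omega_lr_2}. \tag{4}$$

In this normalization the free exchange term $\langle\psi_L\psi_R^\dagger\rangle\langle\psi_R\psi_L^\dagger\rangle$ has $X=1$. Diagrams in which only one line meets the impurity give $X=(S_1-1)+(S_1^*-1)$. Those in which both do give $V$ times a kinematic constant. A potential scatterer has $|S_1|=1$, $V=\frac12|1-S_1|^2$ and $X=0$, so the constant is 2. Therefore $X=-2\Lambda$.

The published result we need is the following.[2,7,8] Factor the fermion into charge, $SU(N)_k$ and $SU(k)_N$ parts. The product $\psi_L\psi_L^\dagger$ contains two conformal families: the identity, and a field that is adjoint in both spin and channel. The fixed-point correlator is the free one with the block of the second family multiplied by $A=\mathsf S_{{\rm adj},R}\mathsf S_{00}/\mathsf S_{0R}\mathsf S_{{\rm adj},0}$, where $\mathsf S$ is the modular matrix of $SU(N)_k$. The same ratio for the fundamental is $S_1$, up to a phase from potential scattering that cancels in $\Pi$.

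The quotients $\mathsf S_{\lambda R}/\mathsf S_{0R}$ are SU(N) characters, and $\chi_{\rm adj}=|\chi_{\rm fund}|^2-1$. Thus

$$|S_1|=\frac1D\Big|\sum_{i=1}^Ne^{2i\theta(R_i-i)}\Big|,\qquad1-A=\frac{1-|S_1|^2}{1-D^{-2}} . \tag{5}$$

For an impurity in the fundamental representation, $1-A=4\sin^2\theta$.

To write down the block at $T=0$, let $x=-|z_1-z_2|^2/4r_1r_2$. Let $I_1$ and $I_2$ be the direct and exchange contractions of the spin indices, and $I_1'$ and $I_2'$ those of the channel indices. In units of $-1/4r_1r_2$ the free four-point function is $I_1I_1'/x+I_2I_2'/(1-x)$, and the adjoint block is $(F_1I_1+F_2I_2)(G_1I_1'+G_2I_2')$. With the charge factor absorbed, the Knizhnik–Zamolodchikov equations [9] are

$$x\frac{dF_1}{dx}=-a(NF_1+F_2),\qquad(1-x)\frac{dF_2}{dx}=a(NF_2+F_1). \tag{6}$$

The adjoint solution is the one regular at $x=0$. In terms of $F={}_2F_1$,

$$F_1=-\frac1NF(Na-a,Na+a;1+Na;x),\qquad F_2=F(Na+a,Na-a;Na;x). \tag{7}$$

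The $G_i$ follow by $N\to k$. The normalization $F_2(0)G_2(0)=1$ is fixed by the free $I_2I_2'$ term, to which the identity block contributes only at order $x$. Contracting with $M$ and $M^*$ gives

$$\Pi=\frac1{4r_1r_2}\left[-\frac1x+\frac1{1-x}-(1-A)B\right],\qquad B=(F_2\mp F_1)(G_2\pm G_1). \tag{8}$$

Adding the series (7) gives $F_2\mp F_1=(1\pm1/N)F(Na\mp a,1+Na\pm a;1+Na;x)$. Pfaff's transformation to $m=x/(x-1)$ then yields $B=(1-m)\,b(m)$, with

$$b(m)=\Big(1+\frac1p\Big)\Big(1-\frac1q\Big)F(pa-a,-a;1+pa;m)\,F(qa+a,a;1+qa;m). \tag{9}$$

Finite temperature is reached by the conformal map $z\to e^{2\pi iTz}$. Put $y=e^{-4\pi Tr}=\tanh^2(\rho/2)$ and $\phi=2\pi T\tau$. Then $1/2r$ becomes $2\pi T\sqrt y/(1-y)$, and $\xi=1-2x$ becomes $\cosh\rho_1\cosh\rho_2-\sinh\rho_1\sinh\rho_2\cos\phi$. Comparison with (4) gives every element of $\Lambda$:

$$\sum_{j,l}\Lambda_{jl}\,y_1^jy_2^l=\frac{1-A}{2(1-y_1)(1-y_2)}\int_0^{2\pi}\frac{d\phi}{2\pi}\,B . \tag{10}$$

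We now diagonalize this matrix. Equations (6) imply $xF_1G_1+(1-x)F_2G_2=1$, so that

$$B=\frac{1-F_1G_1}{1-x}\pm W,\qquad W=F_2G_1-F_1G_2 . \tag{11}$$

This function is analytic except on $x\ge1$. Gauss's summation formula gives $F_1G_1=D^{-2}$ at $x=1$, so $B$ has a pole there with coefficient $1-D^{-2}$. Its other singularities at $x=1$ are integrable. At infinity, (9) gives $B=b(1)/(1-x)+O(|x|^{2a-2})$, with $b(1)=\sin(p+1)\theta/(\cos\theta\sin p\theta)$. Cauchy's theorem now gives

$$B=2(1-D^{-2})\left[\frac1{\xi+1}+\int_1^\infty\frac{w(\eta)\,d\eta}{\xi+\eta}\right],\qquad w(\eta)=\frac{\mathrm{Im}\,B\big(x=\frac{1+\eta}2+i0\big)}{2\pi(1-D^{-2})}. \tag{12}$$

Write $\mathcal P_\nu=P_{-1/2+i\nu}$ for the conical function, and let $h(\nu)=2\pi\nu\tanh\pi\nu/\cosh\pi\nu$. We use Mehler's formula and the addition theorem,[10]

$$\frac2{\xi+\eta}=\int_0^\infty d\nu\,h\,\mathcal P_\nu(\xi)\mathcal P_\nu(\eta),\qquad\int_0^{2\pi}\frac{d\phi}{2\pi}\mathcal P_\nu(\xi)=\mathcal P_\nu(\cosh\rho_1)\mathcal P_\nu(\cosh\rho_2).$$

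Expand $\mathcal P_\nu(\cosh\rho)=(1-y)\sum_j\varphi_j(\nu)y^j$. The $\varphi_j$ are continuous dual Hahn polynomials in $\nu^2$. By Legendre's equation they obey

$$(C\varphi)_j\equiv(j+1)^2(\varphi_j-\varphi_{j+1})+j^2(\varphi_j-\varphi_{j-1})=(\nu^2+\tfrac14)\varphi_j . \tag{13}$$

The angular average of $2/(\xi+1)$ is $(1-y_1)(1-y_2)/(1-y_1y_2)$, which shows that the $\varphi_j$ are orthonormal with weight $h$. They are complete because $h$ decays exponentially. Inserting (12) in (10) and using (5), we obtain $\Lambda_{jl}=\int_0^\infty d\nu\,h\,\Lambda(\nu)\varphi_j\varphi_l$, with

$$\Lambda(\nu)=\frac{1-|S_1|^2}{2}\left[1+\int_1^\infty w(\eta)\,\mathcal P_\nu(\eta)\,d\eta\right]. \tag{14}$$

Thus $\Lambda$ is a function of the conformal Casimir operator $C$, as is the ladder kernel of the Sachdev–Ye–Kitaev model.[11] The first term of (14) is the self-energy together with the elastic vertex. It is the inelastic cross section that governs dephasing by Kondo impurities.[12] The second term is the inelastic vertex, which can be dropped in the dephasing problem but not here. The impurity representation enters only through the prefactor.

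The eigenvalues (14) are strictly positive. To see this, note that for $0<\alpha<1$ and $c>\beta>0$, Euler's integral expresses $F(\alpha,\beta;c;x)$ as a positive average of $(1-xt)^{-\alpha}$ over $0<t<1$. For $\mathrm{Im}\,x>0$ its phase therefore lies in $[0,\pi\alpha]$. By (7), the phases of $-F_1$ and $F_2$ lie between 0 and $(N-1)\theta$ or $(N+1)\theta$ respectively, and likewise for the $G_i$. On the upper side of the cut this gives $\mathrm{Im}(F_1G_1)\ge0$ and $\mathrm{Im}\,U\le0$, where $U=F_2G_1+F_1G_2$. Equations (6) also give

$$\frac{d}{dx}\left[\sqrt{x(x-1)}\,W\right]=\frac{(k-N)a}{2}\,\frac{U}{\sqrt{x(x-1)}} . \tag{15}$$

The expansion of $B$ at infinity, applied to both signs in (11), shows that $x\,\mathrm{Im}\,W\to0$. Integrating (15) inward, we see that $\mathrm{Im}\,W$ has the sign of $k-N$.

It follows from (11) that $w\ge0$ for $p\le q$. For $p>q$, $|w|$ is bounded by the $w$ of the other pairing state. Letting $\xi\to\infty$ in (12) gives

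$$\int_1^\infty w\,d\eta=\frac{b(1)}{1-D^{-2}}-1=\frac{\tan\theta}{\tan(p-1)\theta}.$$

With $N_<=\min(N,k)$, both states therefore satisfy $\int|w|\,d\eta\le1/(N_<-1)$. Since $|\mathcal P_\nu(\eta)|\le\mathcal P_0(\eta)<1$ for $\eta>1$,

$$\sup_\nu\left|\frac{2\Lambda(\nu)}{1-|S_1|^2}-1\right|<\frac1{N_<-1}\le1 . \tag{16}$$

The transition is determined by the gap equation $\ln(T_{c0}/T)=2\pi T\sum_j(1/\omega_j-u_j/\Delta)$. The sum converges at frequencies of order $T_{c0}$, where the fixed-point vertex applies. Let $L=\mathrm{diag}(j+\frac12)$, $v_j=1/(j+\frac12)$ and $g=\gamma/2\pi T$. Solving (3) gives the whole transition line in parametric form:

$$T_c=T_{c0}e^{-\Phi(g)},\qquad n=4\pi^2N_0T_c\,g,\qquad\Phi(g)=\Big\langle v,\big[L^{-1}+(g\Lambda)^{-1}\big]^{-1}v\Big\rangle . \tag{17}$$

By (16), $\Phi$ is well defined and increases with $g$ and with $\Lambda$. Constant $\Lambda$ gives the Abrikosov–Gor'kov (AG) function $\psi(\frac12+g\Lambda)-\psi(\frac12)$.[13] Hence each $T<T_{c0}$ corresponds to exactly one transition concentration. The line lies between the AG curves for the infimum and the supremum of $\Lambda(\nu)$.

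The initial slope is $N_0\,dT_c/dn=-\langle v,\Lambda v\rangle/4\pi^2$. Use $v_j=\int_0^1y^{j-1/2}dy$ and $dy/[\sqrt y(1-y)]=d\rho$ in (10). Then change variables to $\xi=\cosh\rho$ and $\rho_\pm=\rho_1\pm\rho_2$. The integral factorizes:

$$\langle v,\Lambda v\rangle=\frac{1-A}{4\pi}\int_1^\infty d\xi\,B\int_\rho^\infty\frac{d\rho_+}{\sqrt{\cosh\rho_+-\xi}}\int_{-\rho}^{\rho}\frac{d\rho_-}{\sqrt{\xi-\cosh\rho_-}} .$$

The inner integrals are $\sqrt{2(1-m)}\,K'$ and $2\sqrt{2(1-m)}\,K$, where $K=K(m)$ and $K'=K(1-m)$ are complete elliptic integrals. Since $d\xi=2\,dm/(1-m)^2$,

$$N_0\frac{dT_c}{dn}\Big|_{n=0}=-\frac{1-A}{2\pi^3}\int_0^1b(m)\,K(m)K(1-m)\,dm . \tag{18}$$

Applying the same steps to the unit matrix, for which $\langle v,v\rangle=\pi^2/2$, gives $\int_0^1KK'dm=\pi^3/8$.

Several properties of the slope follow at once. By (16),

$$0<-N_0\frac{dT_c}{dn}\Big|_{n=0}<\frac{1-|S_1|^2}{8}. \tag{19}$$

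Every overscreened impurity is therefore a pairbreaker, and none reaches the maximum $1/8$ of the Müller-Hartmann–Zittartz theory.[14] When $N$ and $k$ are both large, (16) shows that the line approaches an AG curve with $\Lambda=(1-|S_1|^2)/2$.

The two pairing states have identical transition lines if $N=k$, because then $W=0$. Otherwise $W$, being the Cauchy integral of its imaginary part, has the sign of $k-N$ for $x<0$. The state that is antisymmetric in the index with fewer values then has the steeper slope. For spin 1/2 and $k\to\infty$, $b(m)\to b(0)$, and (18) gives $-3\pi^2/8k^2$ for the spin singlet and one third of this for the channel singlet. The first value checks our normalization, since it equals the Born result $-\frac{\pi^2}{8}(N_0J)^2S(S+1)$ at the fixed-point coupling $N_0J=2/k$.[1]

For $N=k=2$ and spin 1/2 we have $S_1=0$ and $A=-1$. Both factors in (9) have the elementary form $F(\alpha,\alpha+\frac12;\frac32;m)$,[10] and

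$$b(m)=\frac12\left[1+\frac1{1+\sqrt{1-m}}\right],\qquad\Pi=\frac1{4r_1r_2}\,\frac1{(-x)\sqrt{1-x}} . \tag{20}$$

This can be checked independently by bosonization.[15] There $\psi_{\sigma\alpha}\sim\exp\frac i2(\phi_c+\sigma\phi_s+\alpha\phi_f+\sigma\alpha\phi_{sf})$, and the fixed point reverses $\phi_{sf}$ in the outgoing field. The charge vectors of $\psi_{L\uparrow1}$ and $\psi_{R\downarrow1}$ then have scalar product $1/2$, which reproduces $\Pi$.

To evaluate (18), put $t=\sqrt m$. The measure $KK'dt$ is invariant under Landen's map $t\to(1-t)/(1+t)$. Using this and the symmetry $m\to1-m$,

$$\int_0^1\frac{KK'\,dm}{1+\sqrt{1-m}}=\int_0^1\frac{2t}{1+t}KK'dt=\int_0^1(1-t)KK'dt=\frac{\pi^3}{8}Z-\frac{\pi^3}{16}.$$

The last step is a known moment.[16] It follows from $K=\frac\pi2\sum_jc_j^2t^{2j}$ and $\int_0^1t^{2j}K'dt=\frac{\pi^2}4c_j^2$, with $c_j=4^{-j}\binom{2j}j$. Thus $\int_0^1b\,KK'dm=\pi^3(1+2Z)/32$, which gives the slope in (1).

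We turn to the other end of the transition line, returning to general $N$ and $k$. We show that it reaches $T_c=0$ at

$$n_c=\frac{\pi^2e^{-\gamma_E}N_0T_{c0}}{\Lambda_c},\qquad\ln\Lambda_c=\frac\pi2\int_{-\infty}^\infty\frac{\ln\Lambda(\nu)}{\cosh^2\pi\nu}\,d\nu , \tag{21}$$

where $\gamma_E$ is Euler's constant. Set $\Delta=1$ and let $f=1/(\omega+\gamma)$ be the solution for $\Lambda=1$. Equation (3) gives

$$f-u=\gamma(\omega+\gamma\Lambda)^{-1}(\Lambda-1)f=\gamma f\cdot(\Lambda-1)u. \tag{22}$$

Regard sequences as step functions of $\omega$ with step $2\pi T$. As $T\to0$, $C$ converges to $C_0=-\partial_\omega\omega^2\partial_\omega$ on smooth functions of compact support in $(0,\infty)$. These functions form a core for $C_0$, because the substitution $u=\omega^{-1/2}\hat u(\ln\omega)$ turns it into $\frac14-\partial^2$. Bounded continuous functions of $C$ therefore converge strongly.[17] By (16), $(\omega+\gamma\Lambda)^{-1}$ is uniformly bounded at fixed $\gamma$, so it converges strongly as well. Since $f$ is square integrable, the first equality in (22) shows that $u$ converges in $L^2$. The second shows that $2\pi T\sum_j(f_j-u_j)\to\int_0^\infty(f-u)\,d\omega$.

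The limiting equation is solved by the Mellin transform $\tilde u(s)=\int_0^\infty\omega^{s-1}u\,d\omega$. On the line $s=\frac12+i\nu$, $\Lambda$ acts as multiplication by $\Lambda(\nu)$. In the strip $\frac12<\mathrm{Re}\,s<\frac32$ define

$$\tilde u(s)=\frac{\pi\gamma^{s-1}}{\sin\pi s}\,e^{\ell(s)},\qquad\ell(s)=\frac12\int_{-\infty}^\infty d\nu\,\ln\Lambda(\nu)\big[\tan\pi(s-1-i\nu)+\tan i\pi\nu\big]. \tag{23}$$

The real part of $\ell$ is bounded, and $\ell(1)=0$. The Plemelj formula gives $\ell(\frac32+i\nu)-\ell(\frac12+i\nu)=\ln\Lambda(\nu)$. Hence $\tilde u(s+1)=-\gamma\Lambda(\nu)\tilde u(s)$ on $\mathrm{Re}\,s=\frac12$.

In the strip $\tilde u$ decays exponentially and has one pole, at $s=1$, with residue $-1$. Moving the contour of the inverse transform of $\omega u$ from $\mathrm{Re}\,s=\frac12$ to $\frac32$ therefore gives $\omega u=1-\gamma\Lambda u$. This verifies the solution, which is unique because $\omega+\gamma\Lambda$ is strictly positive.

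The transform of $f$ is (23) with $\ell=0$. Letting $s\to1$ in the difference gives $\int_0^\infty(f-u)\,d\omega=\ell'(1)=\ln\Lambda_c$. The gap equation becomes

$$\ln\frac{T_{c0}}T=\psi(\tfrac12+g)-\psi(\tfrac12)+\ln\Lambda_c+o(1).$$

As $T\to0$ this requires $\gamma\Lambda_c=\frac\pi2e^{-\gamma_E}T_{c0}$, which is (21).

For the two-channel impurity, (20) gives $w\,d\eta=d\rho/[\pi\cosh(\rho/2)]$ with $\eta=\cosh\rho$. Insert the Mehler–Dirichlet integral $\mathcal P_\nu=\frac2\pi\int_0^\rho dt\,\cos\nu t/\sqrt{2(\cosh\rho-\cosh t)}$ in (14) and integrate over $\rho$. The result is

$$\Lambda(\nu)=\frac12+\frac1{\pi^2}\int_0^\infty\frac{\ln\coth(t/4)}{\cosh(t/2)}\cos\nu t\,dt . \tag{24}$$

Both $\ln\coth(|t|/4)$ and $1/\cosh(t/2)$ have positive Fourier transforms. Therefore $\frac12<\Lambda(\nu)\le\Lambda(0)=\frac12+4\mathcal G/\pi^2$, where $\mathcal G$ is Catalan's constant.

The mean of $\Lambda$ with the normalized weight in (21) is also elementary. Barnes' first lemma gives $\langle|(\frac12+i\nu)_j|^2\rangle=j!^2/(2j+1)$. Summing the hypergeometric series and continuing analytically gives $\langle\mathcal P_\nu(1+2\tan^2\beta)\rangle=\beta\cot\beta$. In this variable $w\,d\eta=2\,d\beta/\pi$, so

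$$\langle\Lambda\rangle=\frac12+\frac1\pi\int_0^{\pi/2}\beta\cot\beta\,d\beta=\frac{1+\ln2}2 .$$

Concavity of the logarithm bounds $\Lambda_c$ above by this mean. It bounds $\ln\Lambda_c$ below by the chord of the logarithm over $[\frac12,\Lambda(0)]$, evaluated at the mean. Thus $0.83968<\Lambda_c<0.84658$, which gives the second part of (1). The ratio $n_c|dT_c/dn|_{n=0}/T_{c0}$ lies between 0.662 and 0.668, whereas every AG curve has $\pi^2e^{-\gamma_E}/8=0.693$. The exact line is therefore not an AG curve for any choice of scattering rate.

These results confirm the finite pairbreaking found in Ref. [3], and they allow a test of its elastic approximation. Evaluating the internal anomalous line at the external frequency replaces $\Lambda$ by its row sum. Letting $y_2\to1$ in (10) shows that this sum is $(1-A)b(1)/2$. It equals 1 for the two-channel impurity, so the row sum of $V$ vanishes. This is an exact counterpart of the near cancellation between spin-flip and non-spin-flip terms noted in Ref. [3]. It holds only for frequency-independent $u$, however, and relying on it overestimates the slope by 24% (see Table 1).

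| Treatment of the vertex | $\Lambda$ | $-N_0\,dT_c/dn$ | $n_c/N_0T_{c0}$ |
|---|---|---|---|
| Inelastic vertex omitted | $1/2$ | 0.0625 | 11.08 |
| Internal line at external frequency | $1$ | 0.125 | 5.54 |
| Exact | Eq. (24) | 0.10116 | 6.54–6.60 |

Table 1. Initial slope and critical concentration for the two-channel spin-1/2 impurity at $T_K/T_{c0}\to\infty$. The first two rows apply the stated approximation to the exact vertex.

The two-channel limit is approached faster than the $\sqrt{T/T_K}$ law of the resistivity [2] would suggest. The leading irrelevant operator is proportional to $\partial\phi_s\cos\phi_{sf}$ and carries $\phi_{sf}$ charge $\pm1$.[15] The four fields in $\Pi$ carry total charge $0$ or $\pm2$, so the first-order correction to $\Pi$ vanishes. The square-root terms therefore cancel between self-energy and vertex. Power counting leaves relative corrections of order $T_{c0}/T_K$, up to logarithms.

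The impurity scattering rate in the two-channel case is $1/\tau=n/\pi N_0$. Equation (1) thus predicts $dT_c/d(1/\tau)=-0.318$, with no adjustable parameter. In an unconventional superconductor whose gap averages to zero on the Fermi surface, $V$ drops out and $\Lambda=1-\mathrm{Re}\,S_1$. The second row of Table 1 is then exact.

We have not treated the crossover at finite $T_K/T_{c0}$, or broken spin or channel symmetry. Nor have we proved that the line (17) is monotonic between its endpoints. Interactions between impurities, which lie outside the independent-impurity average, may modify it at the lowest temperatures. Within that average, the strong coupling transition line depends only on $N$, $k$, the pairing symmetry and the inelastic scattering probability $1-|S_1|^2$.

## References

[1] P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980).

[2] I. Affleck and A.W.W. Ludwig, Nucl. Phys. B **360**, 641 (1991); Phys. Rev. B **48**, 7297 (1993).

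[3] L.S. Borkowski and P.J. Hirschfeld, arXiv:cond-mat/9406080 (1994).

[4] K. Luk, Ph.D. thesis, Ohio State University (1992), as described in Ref. [3].

[5] R. Žitko and M. Fabrizio, Phys. Rev. B **95**, 085121 (2017).

[6] P. Kattel, A. Zhakenov and N. Andrei, arXiv:2412.01924; arXiv:2512.11965.

[7] A.W.W. Ludwig and I. Affleck, Phys. Rev. Lett. **67**, 3160 (1991); Nucl. Phys. B **428**, 545 (1994).

[8] J.L. Cardy and D.C. Lewellen, Phys. Lett. B **259**, 274 (1991). For the SU(N) fusion rule see O. Parcollet, A. Georges, G. Kotliar and A. Sengupta, Phys. Rev. B **58**, 3794 (1998).

[9] V.G. Knizhnik and A.B. Zamolodchikov, Nucl. Phys. B **247**, 83 (1984).

[10] NIST Digital Library of Mathematical Functions, Secs. 14.18, 14.20 and 15.4.

[11] J. Maldacena and D. Stanford, Phys. Rev. D **94**, 106002 (2016).

[12] G. Zaránd, L. Borda, J. von Delft and N. Andrei, Phys. Rev. Lett. **93**, 107204 (2004); T. Micklitz, A. Altland, T.A. Costi and A. Rosch, Phys. Rev. Lett. **96**, 226601 (2006).

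[13] A.A. Abrikosov and L.P. Gor'kov, Sov. Phys. JETP **12**, 1243 (1961).

[14] E. Müller-Hartmann and J. Zittartz, Phys. Rev. Lett. **26**, 428 (1971).

[15] V.J. Emery and S. Kivelson, Phys. Rev. B **46**, 10812 (1992); J.M. Maldacena and A.W.W. Ludwig, Nucl. Phys. B **506**, 565 (1997).

[16] J.G. Wan, Adv. Appl. Math. **48**, 121 (2012).

[17] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. I (Academic, New York, 1980), Theorems VIII.20 and VIII.25.
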